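\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\dd}{\delta^+\delta^-}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[Fourier scaling in chains with hyperuniform masses]{Fourier Scaling of the Heat Current in Harmonic Chains with Hyperuniform Masses}
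\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the steady heat current through a harmonic chain of $N$ random masses placed between two Langevin baths. The masses are filtered white noise, with a power spectrum that vanishes like $|\kappa|^\beta$ at small wave number. For fixed ends and every $\beta>0$ we prove that the mean current is asymptotic to an explicit constant times $N^{-3/(2+\min(\beta,4))}$. At $\beta=1$ this is the $1/N$ scaling of Fourier's law. The result confirms the exponents predicted in the physics literature when $\beta\le4$ and shows that they are wrong when $\beta>4$. The proof transfers finite differences from the masses to the waves and then limits the memory of the medium.
\end{abstract}
\maketitle

\section{Introduction}

Take a harmonic chain with variable masses, driven at its two ends by heat baths:
\begin{equation}\label{chain}
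\begin{split}
m(j)\ddot q(j)=\dd q(j)&+\mathbf 1_{j=1}\big(-\lambda\dot q(j)+\sqrt{2\lambda T_L}\,\dot{\mathcal B}_L\big)\\
&+\mathbf 1_{j=N}\big(-\lambda\dot q(j)+\sqrt{2\lambda T_R}\,\dot{\mathcal B}_R\big).
\end{split}
\end{equation}
The index $j$ runs from $1$ to $N$, and $\delta^\pm f(j)=\pm(f(j\pm1)-f(j))$. The constant $\lambda>0$ is the \emph{friction}, $T_L>T_R$ are the \emph{bath temperatures} and $\mathcal B_L,\mathcal B_R$ are independent Brownian motions. The ends are \emph{fixed} if $q(0)=q(N+1)=0$ and \emph{free} if $q(0)=q(1)$ and $q(N+1)=q(N)$.

In the steady state, energy crosses the chain at some rate $J_N$. Fourier's law calls for $J_N$ to be proportional to $(T_L-T_R)/N$, and finding mechanical systems that behave this way is an old challenge \cite{BLR}. Disorder was among the first mechanisms to be tried. The main rigorous results are these:
\begin{itemize}
\item For equal masses, $J_N$ has a positive limit \cite{RLL}.
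\item For independent identically distributed (i.i.d.)\ masses and the baths of Rubin and Greer \cite{RG}, $\Ex J_N$ is of order $N^{-1/2}$ \cite{V}.
\item For i.i.d.\ masses, Langevin baths and fixed ends, $\Ex J_N$ is of order $N^{-3/2}$. This goes back to \cite{MI,CL} and was proved by Ajanki and Huveneers \cite{AH}.
\end{itemize}
So independent masses miss the Fourier exponent on both sides. The exponent also depends on the spectral properties of the baths \cite{D1}.

Herrera-Gonz\'alez, Izrailev and Tessieri \cite{HIT} proposed changing it by correlating the masses; see also \cite{HM} and the recent \cite{H}. If the power spectrum of the masses behaves like $|\kappa|^\beta$ near $\kappa=0$, the prediction is
\begin{equation}\label{prediction}
\Ex J_N\asymp N^{-3/(2+\beta)}\ \text{ (fixed ends)},\qquad \Ex J_N\asymp N^{-1/(2+\beta)}\ \text{ (free ends)}.
\end{equation}
In particular, fixed ends and $\beta=1$ should give normal conduction. The derivation is heuristic and relies on the weak disorder formula of \cite{IK} for the localization length. We know of no proof of \eqref{prediction} for any $\beta\ne0$. The case $\beta=1$ requires long-range correlations, so the Markov methods of \cite{AH} do not apply to it.

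Our starting point is a paper on a different question. McGinnis and Wright \cite{MW} justified the KdV approximation for FPUT lattices with \emph{transparent} masses $m=1+\dd\psi$, where the $\psi(j)$ are i.i.d. They cancel the two finite differences, one at a time, to obtain bounded correctors. They then meet a term quadratic in $\psi$ that no further difference can remove, and they keep its corrector from growing by giving it a finite memory. We adapt the first step. The differences, now possibly of fractional order, are moved onto products of waves. Separately, the memory of the medium is cut, by resampling, just short of the length at which scattering becomes significant. Their quadratic term reappears as well, and it is the reason that \eqref{prediction} fails for large $\beta$.

We work with the following masses.

\begin{assumption}\label{hyp}
The masses are
$$
m(j)=1+\sum_{k\ge0}h(k)\zeta(j-k)+\sum_{k=0}^p\rho(k)\xi(j-k),\qquad \rho(0)\rho(p)\neq0,
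$$
where $h$ and $\rho$ are real and:
\begin{enumerate}[(i)]
\item The \emph{innovations} $\zeta(j),\xi(j)$, $j\in\Z$, are i.i.d.\ with mean zero and variance one. Their density vanishes outside a compact interval and lies between two positive constants on it. For all values of the innovations in that interval, $m(j)\ge m_*>0$.
\item For some $\beta,\sigma>0$ the power spectrum $W:=|\hat h|^2+|\hat\rho|^2$ satisfies $W(\kappa)\sim\sigma^2|\kappa|^\beta$ as $\kappa\to0$.
\item $|h(k)|\le C(1+k)^{-1-\beta/2}$. If $\beta=4$ we also require $\sum k^2|h(k)|<\infty$.
\end{enumerate}
\end{assumption}

Sequences with $W(0)=0$ are called \emph{hyperuniform}. Every $\beta>0$ can occur: let $h$ and $\rho$ be small multiples of the Taylor coefficients of $(1-z)^{\beta/2}$ and $(1-z)^p$, with $p\ge\beta/2$. The finite filter $\rho$ may be arbitrarily weak. It is there to localize the high frequencies. The masses of \cite{MW}, with a density as in (i), are the case $h=0$, $\beta=4$. Apart from positivity of the masses, we do not assume that the disorder is small.

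In brief, we prove that for fixed ends
\begin{equation}\label{brief}
\Ex J_N\sim C_\star(T_L-T_R)N^{-3/\alpha},\qquad \alpha:=2+\min(\beta,4),
\end{equation}
with an explicit $C_\star>0$, and that $\Ex J_N\asymp N^{-1/\alpha}$ for free ends. When $\beta=1$, \eqref{brief} reads
\begin{equation}\label{fourier}
\Ex J_N\sim\frac{8\ln2}{3\pi}\,\frac{\lambda}{\sigma^2}\,\frac{T_L-T_R}{N}.
\end{equation}
The precise statement is Theorem \ref{main}.

\begin{remark}
The coefficient in \eqref{fourier} depends on the friction, so it is not a bulk material constant. Our claim concerns the total current. We assert nothing about local equilibrium or the temperature profile.
\end{remark}

Section \ref{prelim} fixes notation. Section \ref{general} collects deterministic facts about the current, valid for any bounded masses. In Section \ref{derivation} we show that the logarithm of the amplitude of a long wave performs a random walk and we compute its rate; hyperuniformity enters there. Section \ref{estimates} estimates the contribution of each range of frequencies, Section \ref{result} assembles the main theorem, and Section \ref{next} lists some open questions.

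\section{Preliminaries}\label{prelim}

\subsection{Sequences and matrices}
We write $\hat f(\kappa)=\sum f(j)e^{-ij\kappa}$ for $\kappa\in[-\pi,\pi]$, $\|f\|$ for the $\ell^2$ norm, and $\mu:=m-1$. For matrices $|A|$ is the operator norm, so that $|A^{-1}|=|A|$ on $SL_2$. We put $w\wedge w'=w_1w_2'-w_2w_1'$, $e_2=(0,1)$ and
$$
\sJ=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
\sN=\begin{pmatrix}0&0\\-1&0\end{pmatrix},\quad
\sS(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\quad \sR(\theta)=e^{\theta\sJ}.
$$

\subsection{Probability}
Let $\nabla$ be the gradient with respect to all the innovations. If $\Phi$ is a function of finitely many masses and $f(j)=\partial\Phi/\partial m(j)$, Plancherel's theorem gives
\begin{equation}\label{bracket}
|\nabla\Phi|^2=[f]^2:=\frac1{2\pi}\int_{-\pi}^\pi W(\kappa)|\hat f(\kappa)|^2\,d\kappa .
\end{equation}
The law of one innovation satisfies a Poincar\'e inequality. This property tensorizes and implies exponential concentration \cite[Chapters 3 and 5]{L}. Thus for Lipschitz $\Phi$,
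\begin{equation}\label{conc}
\Var\Phi\le C\,\Ex|\nabla\Phi|^2,\qquad \P\big(|\Phi-\Ex\Phi|> r\sup|\nabla\Phi|\big)\le Ce^{-r/C}.
\end{equation}
The same is true with any subset of the innovations frozen.

\subsection{The scattering rate}
Suppose $\beta\ge4$. Then $\sum k^2|h(k)|<\infty$ and $\sum h(k)=\sum kh(k)=0$, and likewise for $\rho$. So $g(k):=\sum_{l>k}(l-k)h(l)$ is summable and $\dd g=h$. Doing the same for $\rho$, we obtain $\mu=\dd\psi$, where $\psi$ is a summable filter of the innovations. Put
$$
Y:=4\psi-(\delta^+\psi)^2,\qquad \Sigma^2:=\sum_j\Cov(Y(0),Y(j)).
$$
The series converges absolutely.

We claim that $\Sigma^2>0$. The $\xi$-filter of $\delta^+\psi$ is finitely supported, is nonzero and sums to zero. Its autocorrelation therefore has a value $a\ne0$ at some lag $k\ge1$. In a long sum of the $Y(j)$, the products $\xi(l)\xi(l+k)$ have coefficient $-2a$ away from the ends and are orthogonal to all other terms. Hence $\Sigma^2\ge4a^2$.

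For any $\beta>0$ we now define
\begin{equation}\label{gamma}
\gamma=\gamma(\om):=D\om^\alpha,\qquad
D:=\begin{cases}2^{\beta-3}\sigma^2,&\beta<4,\\ \Sigma^2/8,&\beta\ge4.\end{cases}
\end{equation}
For the masses of \cite{MW} this gives $D=\frac12\Ex[\psi^2(2-\psi)^2]$.

\subsection{Asymptotic notation}
The constants $c,C>0$ may depend on $\lambda$ and on the data in Hypothesis \ref{hyp}, but not on $N$ or on the frequency $\om$. We write $\O(\om^\infty)$ for a quantity that is $\O(\om^r)$ for every $r$. An event holds \emph{with overwhelming probability} (w.o.p.)\ if it fails with probability $\O(\om^\infty)$. All such bounds below are uniform, so we may intersect polynomially many of these events.

\section{The current in general}\label{general}

In this section we only use that $m_*\le m(j)\le C$. Let $G=G(\om)$ be the inverse of the $N\times N$ matrix
$$
-\dd-\om^2m-i\lambda\om(\mathbf 1_{j=1}+\mathbf 1_{j=N}),
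$$
with the chosen boundary conditions. The steady current is given by the classical formula \cite{CL,D2}
\begin{equation}\label{current}
J_N=\frac{T_L-T_R}{2\pi}\int_0^\infty\T(\om)\,d\om,\qquad \T(\om):=4\lambda^2\om^2|G(1,N)|^2 .
\end{equation}
We call $\T$ the \emph{transmission}.

To a solution of $\dd y=-\om^2my$ we attach the vector $w(j)=(y(j),\delta^-y(j)/\om)$. Then $w(j+1)=A_jw(j)$, where
\begin{equation}\label{step}
A_j=\sS(\om)(1+\om m(j)\sN),\qquad A_j^{-1}\partial_\om A_j=\sJ+\mu(j)\sN+\O(\om).
\end{equation}
For an interval of sites $I=[a,b)$ let $A(I)=A[a,b):=A_{b-1}\cdots A_a$. Let $M(\om,I)$ be the largest value of $|A(I')|$ over subintervals $I'\subset I$. We abbreviate $A:=A[1,N+1)$.

\begin{lemma}\label{formula}
For fixed ends put $\ep=\lambda\om^2/(1+\lambda^2\om^2)$, $\om'=\om/(1+\lambda^2\om^2)$ and $\hat A=\sS(\om'-\om)A\,\sS(\om')$. Then
\begin{equation}\label{Tfixed}
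\T=\frac{4\ep^2}{\hat A_{12}^2+\ep^2(\hat A_{11}^2+\hat A_{22}^2+2)+\ep^4\hat A_{21}^2}.
\end{equation}
For free ends, $\T\asymp|A|^{-2}$ as long as $\om$ is bounded. In both cases $\T\le1$, and with $\om^*:=(5/m_*)^{1/2}$ we have $\int_{\om^*}^\infty\T\le C4^{-N}$ for $N\geq2$.
\end{lemma}

\begin{proof}
For fixed ends let $y^L$ and $y^R$ be the solutions with
$$
y^L(1)=y^R(N)=1,\qquad y^L(0)=y^R(N+1)=i\lambda\om .
$$
Then $G(j,k)=y^L(j)y^R(k)/Z$ for $j\le k$, where $Z$ is their Wronskian and $|Z|=\om|w^L\wedge w^R|$. We compute
$$
w^L(1)=\frac{1-i\lambda\om}{\om}\,\sS(\om')\binom{i\ep}{1},\qquad
w^R(N+1)=-\frac{1-i\lambda\om}{\om}\,\sS(\om-\om')\binom{-i\ep}{1}.
$$
Hence $\T=4\ep^2|\hat A_{12}+i\ep(\hat A_{11}+\hat A_{22})-\ep^2\hat A_{21}|^{-2}$. Since $\det\hat A=1$, this is \eqref{Tfixed}.

For free ends the two vectors are $(1,-i\lambda)$ and $\sS(\om)(1,i\lambda)$. With $\check A=\sS(-\om)A$ the same computation gives
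$$
\T=\frac{4\lambda^2}{\lambda^4\check A_{12}^2+\lambda^2(\check A_{11}^2+\check A_{22}^2+2)+\check A_{21}^2}.
$$
Both formulas show that $\T\le1$, because a matrix in $SL_2(\R)$ has squared Hilbert--Schmidt norm at least $2$. Finally, if $\om\ge\om^*$ then each step of the three-term recursion for the determinant $Z$ multiplies its modulus by at least $m_*\om^2-3\ge2$. So $\T\le4\lambda^2\om^2(m_*\om^2-3)^{-2N}$.
\end{proof}

Next we change the frequency. Let $I$ have $L$ sites, let $M=M(\om,I)$ and let $z$ be complex, with $\om$ and $z$ bounded. For $I'\subset I$, the matrix $A(I';\om)^{-1}A(I';z)$ is a product of at most $L$ factors, each of the form $1+\O(M^2|z-\om|)$. Therefore
\begin{equation}\label{stable}
|A(I';\om)^{-1}A(I';z)-1|\le e^{CM^2L|z-\om|}-1 .
\end{equation}

For the rest of this section the ends are fixed. By \eqref{Tfixed}, at low frequency $\T$ consists of very narrow peaks. The next lemma bounds their area without locating them. Part (c) is a variant of the Jitomirskaya--Last inequality \cite{JL}.

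\begin{lemma}\label{sumrule}
Let $\om_0$ be small.
\begin{enumerate}[(a)]
\item If $1\le j\le N-1/\om_0$, then
$$\int_{\om_0}^{2\om_0}\om^2\big(|w^L(j)|^2+|w^R(j)|^2\big)\T\,d\om\le C\om_0^3 .$$
\item $\int_0^{\om_0}\T\le C(\om_0^3+N^{-2})$.
\item If $\om_0^{-2}\le L\le N/2$ and $M=M(\om_0,(N-L,N])$, then
$$\int_{|\om-\om_0|\le10/L}\T\,d\om\le C\om_0^2M^6/L .$$
\end{enumerate}
\end{lemma}

\begin{proof}
Put $F_j(z)=zG(j,j;z)$ for $\Im z=\eta\ge0$, and let $y=G(\cdot,j;z)$. Pair the equation for $y$ with $\bar y$, divide by $z$ and take imaginary parts. This gives
\begin{equation}\label{herglotz}
\Im F_j=\eta\sum_k\big(|\delta^-y(k)|^2+|z|^2m(k)|y(k)|^2\big)+\lambda|z|^2\big(|y(1)|^2+|y(N)|^2\big).
\end{equation}
So $\Im F_j$ is a nonnegative harmonic function in the upper half plane. By its Poisson representation, $\eta^{-1}\Im F_j(x+i\eta)$ decreases in $\eta$, and
\begin{equation}\label{poisson}
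\int_{|\om-x|\le\eta}\Im F_j(\om)\,d\om\le2\pi\eta\Im F_j(x+i\eta).
\end{equation}
On the real axis \eqref{herglotz} becomes
\begin{equation}\label{onaxis}
4\lambda\Im F_j(\om)=\big(|y^L(j)|^2+|y^R(j)|^2\big)\T(\om).
\end{equation}
In particular $\T\le4\lambda\Im F_N$.

(a) We have $G(i\eta)\le(-\dd+m_*\eta^2)^{-1}$ as matrices, so $\Im F_j(i\eta)\le C$ for $\eta\le 1$. By \eqref{poisson}, $\int_0^{2\om_0}\Im F_j\le C\om_0$. Let $j'=j+\lfloor c_1/\om_0\rfloor$ with $c_1$ a small constant. For $\om\in[\om_0,2\om_0]$ every solution satisfies
$$y(j')=y(j)+\om(j'-j)w_2(j)+\O(c_1^2|w(j)|),$$
and so $|y(j)|^2+|y(j')|^2\ge c|w(j)|^2$. Now add \eqref{onaxis} at $j$ and at $j'$.

(b) Since $G(N,N;i\eta)\le1$, \eqref{poisson} gives $\int_0^{4/N}\T\le CN^{-2}$. Above $4/N$, sum (a) over dyadic intervals with $j=1$, where $\om|w^L(1)|\ge1$.

(c) Take $j=N$ and $z=\om_0+i\eta$ with $\eta=c/(LM^2)\le\om_0^2$. Extend $y$ by $y(N+1)=1+i\lambda zy(N)$, so that it solves the homogeneous equation on the last $L$ sites. Put $d=y(N+1)-y(N)$. By \eqref{stable}, $|w(k)|\ge|w(N+1)|/(2M)\ge|d|/(2M|z|)$ on those sites. So \eqref{herglotz} yields $\Im F_N(z)\ge cM^{-4}|d|^2$. On the other hand $F_N(z)=z(1-d)/(1-i\lambda z)$, whence
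$$\Im F_N(z)\le C\om_0^2+C\om_0|d| .$$
Together these give $|d|\le C\om_0M^4$ and $\Im F_N(z)\le C\om_0^2M^4$. Raising $\eta$ to $10/L$ costs a factor of at most $CM^2$, and \eqref{poisson} finishes the proof.
\end{proof}

When the transfer matrices are bounded we can compute the area of each peak. This is a rigorous version of the sum over modes in \cite{MI}. Let $K_s\ge0$ be smooth and $\pi$-periodic, with mean one and support within distance $s$ of $\pi\Z$. For $B\in SL_2(\R)$ write $Be_2=R(\sin\theta,\cos\theta)$ with $R>0$, and set
$$
\Phi_s(B):=\frac{4K_s(\theta)}{1+R^2},\qquad \Lambda:=\pi^{-2}\,\mathbf 1_{[0,\pi]}*\mathbf 1_{[0,\pi]} .
$$
Integration against $\Lambda$ returns the mean of any $\pi$-periodic function, so
\begin{equation}\label{average}
\int\Lambda(\nu)\Phi_s(\sR(\nu)B)\,d\nu=\frac{4}{1+|Be_2|^2}.
\end{equation}

\begin{lemma}\label{peaks}
For each $M_*$ there is $C_*$ such that, if $M(\om_0,[1,N])\le M_*$, then
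$$
\Big|\int\Lambda(\nu)\Big(\frac{\T(\om_0+\nu/N)}{\lambda\om_0^2}-\Phi_s\big(\hat A(\om_0+\nu/N)\big)\Big)d\nu\Big|\le C_*s+o(1)
$$
as $\om_0\to0$ and $N\om_0\to\infty$, uniformly in the masses.
\end{lemma}

\begin{proof}
Constants in this proof depend on $M_*$. By \eqref{stable} and Cauchy's estimates, $\hat A$ and its first two derivatives in $\nu$ are bounded for bounded $\nu$. Let $R(\nu)$ and $\theta(\nu)$ be the polar coordinates of $\hat Ae_2$, and let $w(j)=A[1,j)\sS(\om')e_2$. By \eqref{step} and the invariance of the wedge product,
$$
R^2\,\partial_\om\theta=\sum_{j=1}^N\big(m(j)w_1(j)^2+w_2(j)^2+\O(\om|w(j)|^2)\big)+\O(1).
$$
Thus $c\le\theta'(\nu)\le C$. Consequently $\hat A_{12}=R\sin\theta$ has a bounded number of zeros $\nu_k$ near $[0,2\pi]$, and they are uniformly simple and separated. At each of them $|\hat A_{22}|=R$ and $|\hat A_{11}|=1/R$.

By \eqref{Tfixed}, $\T/\ep$ tends to zero away from the $\nu_k$. Near $\nu_k$ it is asymptotic to
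$$
\frac{4\ep}{R^2\theta'^2(\nu-\nu_k)^2+\ep^2(R+1/R)^2},
$$
with the coefficients evaluated at $\nu_k$. This function has integral $4\pi/(\theta'(1+R^2))$, and $\ep=\lambda\om_0^2(1+o(1))$. So the first term in the lemma equals
$$\sum_k\frac{4\pi\Lambda}{\theta'(1+R^2)}(\nu_k)+o(1).$$
Changing variables from $\nu$ to $\theta$ shows that the second term equals the same sum up to $\O(s)$.
\end{proof}

\section{Derivation of the effective random walk}\label{derivation}

From now on Hypothesis \ref{hyp} is in force. In this section $\om$ is small, and
\begin{equation}\label{ell}
\chi:=\frac{\min(\beta,1)}{40},\qquad \tfrac13\om^{\chi-\alpha}\le\ell\le\om^{\chi-\alpha}.
\end{equation}
A \emph{block} is an interval of $\ell$ sites. It contains many wavelengths, but $\gamma\ell\asymp\om^\chi$ is small.

\subsection{One wavelength}
A sum of $n$ consecutive $\mu(j)$ has mean zero and gradient $\O(\sqrt n)$. By \eqref{conc}, it is w.o.p.\ at most $\om^{-2/3}$ in size when $n\le1/\om$. Fix an interval of $n\le\om^{-\alpha}$ sites, cut it into pieces of length at most $1/\om$, and sum by parts on each piece. We find that w.o.p., for all sequences $f$ at once,
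\begin{equation}\label{parts}
|f|\le1,\ |\delta^+f|\le\om\quad\Longrightarrow\quad\Big|\sum\mu(j)f(j)\Big|\le C\om^{1/3}(n+1/\om).
\end{equation}
We have $A_j-\sR(\om)=\om\mu(j)\sN+\O(\om^2)$ and
$$A[0,n)-\sR(n\om)=\sum_{j=0}^{n-1}\sR((n-j-1)\om)\big(A_j-\sR(\om)\big)A[0,j).$$
For $n\le4/\om$ the matrices $A[0,j)$ are bounded for all masses, with increments $\O(\om)$. So \eqref{parts} gives
\begin{equation}\label{short}
A[0,n)=\sR(n\om)+\O(\om^{1/3})\quad\text{w.o.p., for }n\le4/\om .
\end{equation}

\subsection{Moving the finite differences}
Let $(u(j),v(j))$ be the first row of $A[0,j)$. Both $u$ and $v$ are solutions, and the second row is $\delta^-(u,v)/\om$. Put $Q=\left(\begin{smallmatrix}u^2&uv\\uv&v^2\end{smallmatrix}\right)$ and $H_n=\max_{0\le j\le n}|A[0,j)|$. For $0\le j<n$,
\begin{equation}\label{derivative}
\frac{\partial A[0,n)}{\partial m(j)}=\om A[0,n)\,A[0,j)^{-1}\sN A[0,j)=\om A[0,n)\,\sJ Q(j).
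\end{equation}
Whatever the masses are, the equation shows that
\begin{equation}\label{smooth}
|Q|+\om^{-1}|\delta^+Q|+\om^{-2}|\dd Q|\le CH_n^2\quad\text{on }[0,n).
\end{equation}
Two differences of $Q$ are therefore small. A third would fall on $m$ and gain nothing, which is why $\alpha$ never exceeds $6$.

Choose a cutoff $0\le\varphi\le1$ supported in $[0,n)$, with $|\delta^+\varphi|\le C\om$ and $|\dd\varphi|\le C\om^2$, that equals $1$ except in two boundary layers of $\O(1/\om)$ sites. We have
$$W(\kappa)\le C|\kappa|^{\alpha-2}\le C(\om^{\alpha-2}+\om^{\alpha-6}\kappa^4),$$
so \eqref{smooth} and the boundedness of $W$ give
\begin{equation}\label{split}
\om^2[\varphi Q]^2\le CH_n^4\,\om^\alpha n,\qquad \om^2[(\mathbf 1_{[0,n)}-\varphi)Q]^2\le CH_n^4\,\om .
\end{equation}
By \eqref{bracket} and \eqref{derivative} we conclude that
\begin{equation}\label{lip}
|\nabla A[0,n)|+|\nabla H_n|\le CH_n^3\,\om^{\chi/2}\qquad(n\le\ell).
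\end{equation}
Bounding fluctuations by sensitivities in this way is a standard device in stochastic homogenization \cite{GO}. Here it spares us from computing the corrections to the wave speed. Let $\vartheta$ be a smooth function equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$.

\begin{lemma}\label{rotation}
There are deterministic angles $\phi(n)$ such that, w.o.p.,
\begin{equation}\label{good}
|A[0,n)-\sR(\phi(n))|\le C\om^{\chi/3}\quad\text{for all }0\le n\le\ell .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{lip}, both $H_n^{-2}$ and $\vartheta(H_n)A[0,n)$ have gradients bounded everywhere by $C\om^{\chi/2}$. So they lie w.o.p.\ within $\om^{\chi/3}$ of their means. Let $n_*$ be the first $n\le\ell$ with $\Ex H_n^{-2}<1/2$, or $n_*=\ell$ if there is none. Since $|A_j|\le1+C\om$, we have $\Ex H_{n_*}^{-2}\ge1/2-C\om$, and so $H_{n_*}\le2$ w.o.p.

It follows that for $n\le n_*$ the matrix $A[0,n)$ is w.o.p.\ within $\om^{\chi/3}$ of a deterministic matrix $\bar A(n)$. By stationarity, so is $A[r,r+n)$, where $r=\lfloor\pi/(2\om)\rfloor$. The identity
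$$A[r,r+n)\,A[0,r)=A[n,n+r)\,A[0,n)$$
and \eqref{short} then show that $\bar A(n)\sJ-\sJ\bar A(n)=\O(\om^{\chi/3})$. Also $\det\bar A(n)=1+\O(\om^{\chi/3})$. Therefore $\bar A(n)$ is within $C\om^{\chi/3}$ of a rotation. This proves \eqref{good} for $n\le n_*$. In particular $\Ex H_{n_*}^{-2}>1/2$, which forces $n_*=\ell$.
\end{proof}

\subsection{The size of the reflected wave}
For $B\in SL_2(\R)$ and $\Gamma=B^TB$, define
$$r(B):=\tfrac12(\Gamma_{11}-\Gamma_{22})+i\Gamma_{12}.$$
This measures how far $B$ is from a rotation.

\begin{lemma}\label{variance}
Let $r=\vartheta(H_\ell)\,r(A[0,\ell))$. Then $\Ex|r-\Ex r|^2=(8+o(1))\gamma\ell$.
\end{lemma}

\begin{proof}
We will find a polynomial $\tilde r$ in the innovations with variance $(8+o(1))\gamma\ell$ such that $|\nabla(r-\tilde r)|=o(\om^{\chi/2})$ on the event \eqref{good}. Off that event both gradients are bounded. The Poincar\'e inequality applied to $r-\tilde r$ then gives the lemma.

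Work on the event \eqref{good} and put $U=u+iv$. Then
\begin{equation}\label{U}
U=e^{i\phi}+o(1),\qquad\delta^\pm U=i\om U+o(\om),\qquad\dd U=-\om^2mU .
\end{equation}
By \eqref{derivative}, $\partial\Gamma/\partial m(j)=\om\big(\Gamma\sJ Q(j)+(\Gamma\sJ Q(j))^T\big)$, and $\Gamma=1+o(1)$. Hence
$$\frac{\partial r}{\partial m(j)}=-i\om U(j)^2+\om\,\mathcal E(Q(j)),$$
where the linear functional $\mathcal E$ has norm $o(1)$ and does not depend on $j$. By \eqref{split}, replacing this sequence with $-i\om f$, where $f:=\varphi U^2$, changes $\nabla r$ by $o(\om^{\chi/2})$.

Let $f_0$ be the value of $f$ for one fixed realization satisfying \eqref{good}. It is deterministic. From \eqref{U}, and because the boundary layers contain $o(\ell)$ sites,
\begin{equation}\label{f0}
\begin{gathered}
\sup|f-f_0|=o(1),\qquad\|f_0\|^2\sim\ell,\qquad\|(\delta^+-2i\om)f_0\|=o(\om\sqrt\ell),\\
\|\dd f\|+\|\dd f_0\|\le C\om^2\sqrt\ell .
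\end{gathered}
\end{equation}

\emph{The case $\beta<4$.} Take $\tilde r=-i\om\sum f_0(j)\mu(j)$. H\"older's inequality in $\kappa$ gives
$$[f-f_0]^2\le C\|f-f_0\|^{2-\beta/2}\|\dd(f-f_0)\|^{\beta/2}=o(\om^\beta\ell),$$
which is the required bound on the gradients. The variance of $\tilde r$ is $\om^2[f_0]^2$. Consider the probability measure proportional to $|\hat f_0|^2d\kappa$. By \eqref{f0}, under this measure $\kappa/\om$ converges in probability to $2$ and has a bounded fourth moment. Since $\beta<4$, we get $\om^2[f_0]^2\sim\om^2\sigma^2(2\om)^\beta\ell=8\gamma\ell$.

\emph{The case $\beta\ge4$.} Regard everything as a function of $\psi$. The filters of $\psi$ are summable, so $|\nabla\Phi|\le C\|\partial\Phi/\partial\psi\|$. The sequence of $m$-derivatives $-i\om f$ corresponds to the sequence of $\psi$-derivatives $-i\om\dd f$. By \eqref{U}, outside the boundary layers,
$$\dd f=2U\dd U+(\delta^+U)^2+(\delta^-U)^2=-\om^2(4+2\mu)f_0+o(\om^2).$$
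Take $\tilde r=i\om^3\sum f_0(j)Y(j)$. Then
$$\frac{\partial\tilde r}{\partial\psi(j)}=i\om^3\big(4+2\mu(j)\big)f_0(j)+\O(\om^4).$$
The two sequences of $\psi$-derivatives thus differ by $o(\om^3\sqrt\ell)=o(\om^{\chi/2})$ in $\ell^2$. Finally, $f_0$ varies slowly and the covariances of $Y$ are summable, so $\tilde r$ has variance $(1+o(1))\om^6\Sigma^2\ell=(8+o(1))\gamma\ell$.
\end{proof}

Up to a finite difference and a constant, $-(\delta^+\psi)^2$ is the term $\psi\,\dd\psi+2\Ex\psi^2$ that obstructs the construction of a bounded corrector in \cite{MW}.

\subsection{Cutting the memory}
We now replace the blocks by independent and isotropic ones.

\begin{proposition}\label{blocks}
Let $I_1,I_2,\dots$ be consecutive blocks. On an enlarged probability space there are i.i.d.\ matrices $B_k\in SL_2(\R)$ with the following properties.
\begin{enumerate}[(a)]
\item $B_k$ depends only on the innovations indexed by $I_k$ and on its own independent auxiliary randomness.
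\item The law of $B_k$ is invariant under conjugation by rotations.
\item For each $k$, w.o.p.\ $|A(I_k)-B_k|\le C\om^{10\chi}$.
\item The law of $X=\ln|B_k^{\pm1}e|^2$ depends neither on the sign nor on the unit vector $e$, and
$$|X|\le C\om^{\chi/3},\qquad\Ex X=(2+o(1))\gamma\ell,\qquad\Ex X^2=(4+o(1))\gamma\ell .$$
\end{enumerate}
\end{proposition}

\begin{proof}
It is enough to treat $I=[0,\ell)$. By \eqref{derivative} and Hypothesis \ref{hyp}(iii), the derivative of $\vartheta(H_\ell)A(I)$ with respect to an innovation at distance $d\ge1$ from $I$ is at most $C\om\min(d^{-\beta/2},\ell d^{-1-\beta/2})$. The squares of these bounds sum to at most
$$C\om^2(1+\ell^{1-\beta})\ln\ell\le C\om^{\min(\beta,1)}=C\om^{40\chi}.$$
Here we used that $2-\alpha(1-\beta)=\beta+\beta^2$ when $\beta<1$. Resample all innovations outside $I$, and let $A'$ denote the new transfer matrices. By \eqref{conc}, applied with the innovations in $I$ frozen, and by Lemma \ref{rotation}, we have $|A(I)-A'(I)|\le\om^{10\chi}$ w.o.p.

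Next let $\theta$ be independent and uniform on $[0,\pi]$, let $n=\lfloor\theta/\om\rfloor$, and put
$$B=\sR(-\theta)\,A'[n,n+\ell)\,\sR(\theta).$$
By stationarity, the conditional law of $A'[n,n+\ell)$ given $\theta$ does not depend on $\theta$. This proves (b). Since
$$A'[n,n+\ell)=A'[\ell,\ell+n)\,A'(I)\,A'[0,n)^{-1},$$
the estimate \eqref{short} shows that $B=A'(I)+\O(\om^{1/3})$ w.o.p. This proves (c). If $|B|>1+C\om^{\chi/3}$, with $C$ large, we replace $B$ by the identity. By Lemma \ref{rotation} this preserves (a)--(c).

By (b), $r(B)$ has a uniform argument independent of its modulus. In particular its mean is zero, so (c) and Lemma \ref{variance} give $\Ex|r(B)|^2=(8+o(1))\gamma\ell$. With $\varrho=|r(B)|=|r(B^{-1})|$ and an independent uniform angle $\theta'$, the variable $X$ has the law of
$$\ln\big(\sqrt{1+\varrho^2}+\varrho\cos\theta'\big)=\varrho\cos\theta'+\tfrac12\varrho^2\sin^2\theta'+\O(\varrho^3).$$
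Now (d) follows.
\end{proof}

\subsection{The random walk}
By (d), the process $\ln|B_k\cdots B_1e|^2$ is exactly a random walk with steps distributed like $X$. This picture of a random waveguide goes back to \cite{GV}. For small $\om$ and each fixed $r>0$, (d) also gives
\begin{equation}\label{mgf}
\Ex e^{-X/2}\le e^{-0.49\gamma\ell},\qquad\Ex e^{rX}\le e^{C_r\gamma\ell}.
\end{equation}

\begin{corollary}\label{growth}
Fix $r_0>0$. If $1/\gamma\le L\le\om^{-r_0}$ and $e$ is a deterministic unit vector, then
$$\P\big(|A[1,L+1)e|^2\le e^{\gamma L/2}\big)\le Ce^{-\gamma L/10}+\O(\om^\infty).$$
\end{corollary}

\begin{proof}
Cover the interval by blocks. Fewer than $\ell$ sites are left over, and w.o.p.\ they contribute a matrix of norm at most $2$. Let $e^{(k)}$ be the direction of the true solution on entering $I_k$. The filters are causal, so $e^{(k)}$ depends only on innovations to the left of $I_k$. By (a) and (d), the variables $X_k=\ln|B_ke^{(k)}|^2$ are i.i.d. By (c), w.o.p.\ each differs from the true increment by $\O(\om^{10\chi})=o(\gamma\ell)$. So, up to an event of probability $\O(\om^\infty)$, the event in question implies $\sum X_k\le0.6\gamma L+C$. Apply Markov's inequality and \eqref{mgf}.
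\end{proof}

On shorter intervals we can compare the whole matrices.

\begin{corollary}\label{compare}
Let $I$ have $L$ sites, where $\om^{\chi/2}\le\gamma L\le|\ln\om|^{1/2}$. Put $n=\lceil L\om^{\alpha-\chi}\rceil$ and $\ell=\lfloor L/n\rfloor$, and place $n$ consecutive blocks in $I$. For an interval $I'\subset I$, let $\bar M(I')\geq1$ be the largest norm of a product of consecutive $B_k$ whose blocks meet $I'$. Then
\begin{enumerate}[(a)]
\item $\Ex\bar M(I')^r\le C_re^{C_r\gamma|I'|}$ for every $r>0$;
\item w.o.p., $|A(I)-B_n\cdots B_1|\le\om^{5\chi}$ and $M(\om,I')\le C\bar M(I')$;
\item $\P\big(|(B_n\cdots B_1)^{-1}e_2|^2\le e^{\gamma L/2}\big)\le Ce^{-\gamma L/10}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Doob's inequality and \eqref{mgf} to the walks started from the two basis vectors. This bounds the moments of the products that begin at the first block meeting $I'$. Any other product is a quotient of two such, and (a) follows. Part (c) is Markov's inequality with \eqref{mgf}.

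By (a), $\bar M(I)\le\om^{-\chi}$ w.o.p. Also $n\le\om^{-2\chi}$. So, by Proposition \ref{blocks}(c), each product of consecutive $A(I_k)$ is within $Cn\bar M(I)^2\om^{10\chi}\le C\om^{6\chi}$ of the corresponding product of $B_k$. The leftover sites, fewer than $n$, contribute a factor $1+\O(n\om)$. Products inside one block have norm at most $2$ by Lemma \ref{rotation}. This proves (b).
\end{proof}

\section{Estimates on the transmission}\label{estimates}

Put $\om_N:=(DN)^{-1/\alpha}$, so that $\gamma(\om)N=(\om/\om_N)^\alpha$. We work downward in frequency toward $\om_N$, the scale that carries the current.

\subsection{High frequencies}
The next lemma is the only place where we need the finite filter $\rho$. We use Schenker's observation \cite{S} that conditional fluctuations force exponential decay.

\begin{lemma}\label{high}
There is $r_1>0$ such that $\Ex|A|^{-1}\le C\om^{-1}\exp(-c\om^{r_1}N)$ for $0<\om\le\om^*$.
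\end{lemma}

\begin{proof}
In this proof we use the coordinates $(y(j),y(j-1))$, which changes norms by at most a factor $C/\om$. Note that $p\ge1$, since $\hat\rho(0)=0$. Divide the chain into cells of $3p+2$ sites. Call $\xi(j)$ \emph{free} if $j$ is among the first $2p+2$ sites of its cell, and condition on all the other innovations. A free variable affects only the masses in its own cell, so the cells are now independent. All bounds below are uniform in the conditioning.

\emph{Step 1: one cell.} Number the sites of the cell from $1$. Let a solution $y$ enter with a fixed unit vector $(y(1),y(0))$, and let $V\in\R^2$ be its exit vector. We claim that for measurable $E\subset\R^2$,
\begin{equation}\label{area}
\P(V\in E)\le\tfrac12+C\om^{-8p-6}|E| .
\end{equation}
If $|y(1)|$ exceeds a suitable small constant, put $a=1$. Otherwise $|y(2)|\ge1/2$; we then put $a=2$ and condition on $\xi(1)$ as well. In either case $|y(a)|\ge c$. Put $b=a+p+1$.

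Let $K(j,\cdot)$ be the solution with $K(j,j)=0$ and $K(j,j+1)=1$. Then $\partial V/\partial m(j)$ is $-\om^2y(j)$ times the exit vector of $K(j,\cdot)$. The Wronskian of $K(j,\cdot)$ and $K(j',\cdot)$ is $\pm K(j,j')$. So the Jacobian of $V$ with respect to $(\xi(a),\xi(b))$ is
$$\mathcal J=\pm\om^4\sum_{k,l=0}^p\rho(k)\rho(l)\,y(a+k)\,y(b+l)\,K(a+k,b+l).$$
This is a polynomial in $m(a),\dots,m(a+2p)$. Those masses are obtained from the free variables $\xi(a),\dots,\xi(a+2p)$ by a fixed invertible triangular matrix and a bounded translation.

The part of top degree in $y(j)$ is $y(a)\prod_{a\le x<j}(-\om^2m(x))$, and that of $K(j,j')$ is $\prod_{j<x<j'}(-\om^2m(x))$. Hence the monomial $m(a)\prod_{x=a+1}^{a+2p}m(x)^2$ appears in $\mathcal J$ only through the term $(k,l)=(0,p)$. Its coefficient is $\pm\om^{8p+6}\rho(0)\rho(p)y(a)^2$. Normalized polynomials of bounded degree form a compact set, and each vanishes only on a null set. It follows that $\P(|\mathcal J|\le c\om^{8p+6})\le1/2$ for a small $c$.

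On the complementary event we apply the area formula in $(\xi(a),\xi(b))$. The density of these variables is bounded, and B\'ezout's theorem bounds the number of nondegenerate preimages. This gives \eqref{area}.

Let $\Theta=V/|V|$ and $d^2=\Ex\Var(|V|^{-1}\mid\Theta)$. We have $c\le|V|\le C$. By Chebyshev's inequality, $V$ lies with probability at least $3/4$ in a set of area $Cd$. So \eqref{area} yields
\begin{equation}\label{condvar}
\Ex\Var(|V|^{-1}\mid\Theta)\ge c\om^{r_1},\qquad r_1:=16p+12 .
\end{equation}

\emph{Step 2: the whole chain.} Start from a uniformly distributed unit vector. Let $\Theta_k$ be the direction after $k$ cells, let $R_k$ be the stretch factor in cell $k$, and let $R=\prod R_k$. The mean of $|Be|^{-2}$ over the unit circle is $1$ for every $B\in SL_2(\R)$, so $\Ex R^{-2}=1$. The $\Theta_k$ form a Markov chain. Given this chain the $R_k$ are independent, and the law of $R_k$ depends only on $(\Theta_{k-1},\Theta_k)$. Write
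$$\Ex[R_k^{-1}\mid\Theta_{k-1},\Theta_k]=b_k\,\Ex[R_k^{-2}\mid\Theta_{k-1},\Theta_k]^{1/2}.$$
By \eqref{condvar}, $\Ex[b_k^2\mid\Theta_{k-1}]\le1-c\om^{r_1}$. The Cauchy--Schwarz inequality now gives
$$\Ex R^{-1}\le(\Ex R^{-2})^{1/2}\Big(\Ex\prod_kb_k^2\Big)^{1/2}\le C\exp(-c\om^{r_1}N).$$
The norm of the transfer matrix of the whole chain is at least $cR$, so the lemma follows.
\end{proof}

\begin{corollary}\label{tail}
For either boundary condition, the integral of $\Ex\T$ over $\om\ge\om_N(\ln N)^{2/\alpha}$ is $\O(N^{-r})$ for every $r$.
\end{corollary}

\begin{proof}
Lemma \ref{formula} disposes of $\om\ge\om^*$. For $\om\le\om^*$ it gives
$$\T\le\min(1,C\om^{-4}|A|^{-2})\le C\om^{-2}|A|^{-1}.$$
Use Lemma \ref{high} for $\om\ge N^{-1/(2r_1)}$. For the remaining frequencies $\gamma N\ge(\ln N)^2$, and Corollary \ref{growth} applies with $L=N$.
\end{proof}

\subsection{Intermediate frequencies}
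For the rest of this section the ends are fixed. Close to $\om_N$ we cannot afford the loss of $\om^{-2}$ in the last proof. The danger is that the left and right parts of the chain resonate at the same frequency. We show that this is rare by counting intervals, in the spirit of the elimination of double resonances in \cite{BG}.

\begin{lemma}\label{middle}
If $t:=\gamma(\om_0)N\in[1,(\ln N)^2]$ and $N$ is large, then
$$\Ex\int_{\om_0}^{2\om_0}\T\le C\om_0^3\exp(-ct^{1/8}).$$
\end{lemma}

\begin{proof}
By Lemma \ref{sumrule}(b) we may assume that $t$ is large. Put $\gamma_0=\gamma(\om_0)$, $\tau=t^{1/8}$ and $L=\lceil\tau/\gamma_0\rceil\le N/2$. We cut the chain at $x=N+1-L$ and write $I=[x,N]$. Note that $e^{\tau^2}=N^{o(1)}$. Divide $[\om_0,2\om_0]$ into equal \emph{windows} of length between $\frac12\gamma_0e^{-\tau^2}$ and $\gamma_0e^{-\tau^2}$.

\emph{The left part.} Let $y$ be the real solution with $y(0)=0$ and $y(1)=1$. It is the real part of $y^L$. Put
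$$E=\{\om\in[\om_0,2\om_0]:\ |y(x)|\le e^\tau/\om_0\ \text{ and }\ |\delta^-y(x)|\le e^\tau\}.$$
Outside $E$ we have $\om|w^L(x)|\ge e^\tau$. By Corollary \ref{growth}, $\Ex|E|\le C\om_0e^{-ct}+\O(\om_0^\infty)$.

Both $y(x)$ and $\delta^-y(x)$ are polynomials in $\om^2$ with only real roots. These roots are the eigenvalues of the chain on $[1,x)$ with a fixed left end and, respectively, a fixed or a free right end. By the min-max principle, at most $CN\om_0$ of them lie below $4\om_0^2$. For a polynomial with only real roots, each component of a sublevel set of its modulus contains a root. So $E$ is a union of at most $CN\om_0$ intervals. The expected number of windows that meet $E$ is therefore at most
\begin{equation}\label{count}
CN\om_0+2\gamma_0^{-1}e^{\tau^2}\Ex|E|\le CN\om_0 .
\end{equation}

\emph{The right part.} Call the window centered at $\om_1$ \emph{good} if
$$M(\om_1,I)\le e^{\tau^2/4}\quad\text{and}\quad|A(I;\om_1)^{-1}e_2|\ge e^{\tau/8}.$$
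We have $\om w^R(N+1)=-e_2+\O(\om)$. So by \eqref{stable}, $\om|w^R(x)|\ge\frac12e^{\tau/8}$ throughout a good window. By Lemma \ref{sumrule}(a), the frequencies that lie outside $E$ or in a good window contribute at most $C\om_0^3e^{-\tau/4}$.

\emph{Bad windows that meet $E$.} Let $I'$ consist of the last $\lceil1/\gamma_0\rceil$ sites. By Lemma \ref{sumrule}(c), the window centered at $\om_1$ contributes at most $C\om_0^2\gamma_0M(\om_1,I')^6$. Apply Corollary \ref{compare} to $I$ at frequency $\om_1$. It shows that, w.o.p.,
$$\mathbf 1_{\text{bad}}\,M(\om_1,I')^6\le C\,\mathbf 1_{\mathcal V}\,\bar M(I')^6,$$
where $\mathcal V$ is the event that $\bar M(I)\ge ce^{\tau^2/4}$ or $|(B_n\cdots B_1)^{-1}e_2|\le2e^{\tau/8}$. By the same corollary, $\P(\mathcal V)\le Ce^{-c\tau}$ and $\Ex\bar M(I')^{12}\le C$. So the right side has mean at most $Ce^{-c\tau}$. It is also independent of $E$, because $E$ depends only on innovations to the left of $x$.

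On the exceptional events we use $\T\le1$. By \eqref{count}, these windows contribute in expectation at most
$$CN\om_0\cdot\om_0^2\gamma_0e^{-c\tau}+\O(\om_0^\infty)=C\om_0^3\,te^{-c\tau}+\O(\om_0^\infty),$$
which is within the claimed bound.
\end{proof}

\subsection{The frequencies that carry the current}
Let $X_t$ be a normal random variable with mean $2t$ and variance $4t$, and put
\begin{equation}\label{F}
F(t):=\Ex\frac1{1+e^{X_t}}\le\tfrac12\Ex e^{-X_t/2}=\tfrac12e^{-t/2}.
\end{equation}
The next proof uses the fact that a frequency shift of order $1/N$ acts, in law, as a rotation. A similar invariance appears in the critical scaling limits of \cite{KVV}.

\begin{lemma}\label{critical}
Fix $K>1$. As $N\to\infty$, uniformly for $\om_0\in[\om_N/K,K\om_N]$,
$$\Ex\int\Lambda(\nu)\,\T(\om_0+\nu/N)\,d\nu=4\lambda\om_0^2\big(F(\gamma(\om_0)N)+o(1)\big).$$
\end{lemma}

\begin{proof}
Apply Corollary \ref{compare} to $[1,N]$ at frequency $\om_0$. Here $n\asymp\om_0^{-\chi}$ and $\ell/N\sim1/n$. For $\nu\in[0,2\pi]$ define
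$$\mathcal A(\nu)=B_n\sR(\nu/n)\cdots B_1\sR(\nu/n)=\sR(\nu)B_n^\nu\cdots B_1^\nu,$$
where $B_k^\nu=\sR(-k\nu/n)B_k\sR(k\nu/n)$. For each $\nu$ the sequence $(B_k^\nu)$ has the same law as $(B_k)$. Let $\bar M_\nu$ be the largest norm of a product of consecutive $B_k^\nu$. Fix a large $M_*$ and let $\Omega_*$ be the event $\bar M_0\le M_*$.

\emph{Step 1: shifting the frequency.} For the block $I=[0,\ell)$, \eqref{step} gives
$$A(I)^{-1}\partial_\om A(I)=\sum_{j\in I}A[0,j)^{-1}\big(\sJ+\mu(j)\sN+\O(\om_0)\big)A[0,j).$$
By Lemma \ref{rotation} and \eqref{parts}, this equals $\ell\sJ+o(\ell)$ w.o.p. By \eqref{stable} and Cauchy's estimates, the second derivative of $A(I)$ is $\O(\ell^2)$ near $\om_0$. Since $\om_0^{10\chi}=o(1/n)$, we obtain that w.o.p., for all $k$ and $\nu$,
$$A(I_k;\om_0+\nu/N)=B_k\sR(\nu/n)+o(1/n).$$
On $\Omega_*$ the partial products are bounded, and so $\hat A(\om_0+\nu/N)=\mathcal A(\nu)+o(1)$. Lemma \ref{peaks} now shows that on $\Omega_*$, up to an event of probability $\O(\om_0^\infty)$,
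\begin{equation}\label{onstar}
\Big|\int\Lambda(\nu)\Big(\frac{\T(\om_0+\nu/N)}{\lambda\om_0^2}-\Phi_s(\mathcal A(\nu))\Big)d\nu\Big|\le C_*s+o(1).
\end{equation}

\emph{Step 2: the complement of $\Omega_*$.} Use Lemma \ref{sumrule}(c) with $L=\lfloor N/2\rfloor$, and use $\T\le1$ on the exceptional events. Off $\Omega_*$, the first term in \eqref{onstar} then has expectation at most
$$C\,\Ex[\bar M_0^6\mathbf 1_{\bar M_0>M_*}]+o(1)\le C/M_*+o(1).$$

For the second term, note that $B_k\sR(\nu/n)-B_k=\O(1/n)$, which implies $\bar M_0\le\bar M_\nu\exp(C\bar M_\nu)$. So off $\Omega_*$ we have $\bar M_\nu>M'$ for all $\nu$, where $M'\to\infty$ as $M_*\to\infty$. The pair $(\mathcal A(\nu),\bar M_\nu)$ has the same law as $(\sR(\nu)\mathcal A(0),\bar M_0)$. By \eqref{average}, the second term therefore has expectation at most $4\P(\bar M_0>M')\le C/M'$ off $\Omega_*$. This bound is uniform in $s$.

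\emph{Step 3: the limit.} By the same identity in law and \eqref{average},
$$\Ex\int\Lambda(\nu)\Phi_s(\mathcal A(\nu))\,d\nu=\Ex\frac4{1+|B_n\cdots B_1e_2|^2}.$$
By Proposition \ref{blocks}(d) and Lindeberg's theorem, the right side equals $4F(\gamma(\om_0)N)+o(1)$. Let $N\to\infty$, then $s\to0$, and then $M_*\to\infty$.
\end{proof}

\section{The main result}\label{result}

\begin{theorem}\label{main}
Assume Hypothesis \ref{hyp}. Let $\alpha=2+\min(\beta,4)$, and let $D>0$ and $F$ be as in \eqref{gamma} and \eqref{F}.
\begin{enumerate}[(a)]
\item For fixed ends,
$$\lim_{N\to\infty}N^{3/\alpha}\,\Ex J_N=\frac{2\lambda(T_L-T_R)}{\pi\alpha D^{3/\alpha}}\int_0^\infty t^{3/\alpha-1}F(t)\,dt .$$
If $\beta=1$, then
$$\lim_{N\to\infty}N\,\Ex J_N=\frac{8\lambda\ln2}{3\pi\sigma^2}\,(T_L-T_R).$$
\item For free ends and all large $N$,
$$cN^{-1/\alpha}\le\frac{\Ex J_N}{T_L-T_R}\le CN^{-1/\alpha}.$$
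\end{enumerate}
\end{theorem}

\begin{proof}
(a) Fix a large $K$ and split the integral in \eqref{current}. By Lemma \ref{sumrule}(b), the frequencies below $\om_N/K$ contribute at most $C(K^{-3}\om_N^3+N^{-2})$. Here $N^{-2}=o(\om_N^3)$, because $\alpha>2$. By Lemma \ref{middle} and Corollary \ref{tail}, the frequencies above $K\om_N$ contribute in expectation at most
$$C\om_N^3\sum_{k\ge0}(2^kK)^3\exp\big(-c(2^kK)^{\alpha/8}\big)+o(\om_N^3).$$
The sum tends to zero as $K\to\infty$.

For the remaining frequencies we integrate Lemma \ref{critical} over $\om_0$. The convolution with $\Lambda$ moves the endpoints by only $\O(1/N)=o(\om_N)$, and $\T\ge0$. Hence
$$\Ex\int_{\om_N/K}^{K\om_N}\T=4\lambda\om_N^3\Big(\int_{1/K}^Ky^2F(y^\alpha)\,dy+o(1)\Big).$$
Let $N\to\infty$ and then $K\to\infty$, and substitute $t=y^\alpha$. This gives the first formula.

If $\beta=1$ then $\alpha=3$ and $D=\sigma^2/4$. A Brownian motion with drift $2$ and variance $4$ per unit time has expected occupation density $\frac12\min(1,e^x)$. Therefore
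$$\int_0^\infty F(t)\,dt=\frac12\int_\R\frac{\min(1,e^x)}{1+e^x}\,dx=\ln2,$$
and the second formula follows.

(b) By Lemma \ref{formula}, $\T\asymp|A|^{-2}$ for bounded $\om$. For $\om\in[\om_N,2\om_N]$, Corollary \ref{compare} shows that $|A|\le C$ with probability at least $1/2$. This gives the lower bound. For the upper bound we use $\T\le1$ below $\om_N$ and Corollary \ref{tail} above $\om_N(\ln N)^{2/\alpha}$. In between, Corollary \ref{growth} gives
$$\Ex\T\le C\exp\big(-(\om/\om_N)^\alpha/10\big)+\O(\om^\infty),$$
and the integral of the right side over that range is $\O(\om_N)$.
\end{proof}

So \eqref{prediction} holds for $0<\beta\le4$ and fails for every $\beta>4$, however weak the disorder is. In the latter range the current is of order $N^{-1/2}$ for fixed ends and $N^{-1/6}$ for free ends.

\section{What remains}\label{next}

\begin{enumerate}
\item Can the finite filter $\rho$ be dropped? This would require a replacement for Lemma \ref{high} and a separate argument that $\Sigma^2>0$.
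\item Theorem \ref{main} concerns the disorder average. We expect $J_N/\Ex J_N\to1$ in probability, since many resonances contribute, but we have not proved it.
\item The prediction \eqref{prediction} is also made for $-1<\beta<0$. Bounded masses with such a spectrum cannot come from a summable filter, so that range is not covered here.
\item Is there a version of \eqref{fourier} for a binary alloy? A natural candidate places the heavy atoms on a discrete sine process, which has $\beta=1$.
\item Masses for which long sums of $Y$ have sublinear variance should conduct better than $N^{-1/2}$. Which exponents can be reached when the masses depend nonlinearly on the innovations?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AH} O.~Ajanki and F.~Huveneers, Rigorous scaling law for the heat current in disordered harmonic chain, \emph{Comm. Math. Phys.} 301 (2011), 841--883.

\bibitem{BLR} F.~Bonetto, J.~L.~Lebowitz and L.~Rey-Bellet, Fourier's law: a challenge to theorists, in \emph{Mathematical Physics 2000}, Imperial College Press, 2000.

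\bibitem{BG} J.~Bourgain and M.~Goldstein, On nonperturbative localization with quasi-periodic potential, \emph{Ann. of Math.} 152 (2000), 835--879.

\bibitem{CL} A.~Casher and J.~L.~Lebowitz, Heat flow in regular and disordered harmonic chains, \emph{J. Math. Phys.} 12 (1971), 1701--1711.

\bibitem{D1} A.~Dhar, Heat conduction in the disordered harmonic chain revisited, \emph{Phys. Rev. Lett.} 86 (2001), 5882--5885.

\bibitem{D2} A.~Dhar, Heat transport in low-dimensional systems, \emph{Adv. Phys.} 57 (2008), 457--537.

\bibitem{GV} M.~E.~Gertsenshtein and V.~B.~Vasil'ev, Waveguides with random inhomogeneities and Brownian motion in the Lobachevsky plane, \emph{Theory Probab. Appl.} 4 (1959), 391--398.

\bibitem{GO} A.~Gloria and F.~Otto, An optimal variance estimate in stochastic homogenization of discrete elliptic equations, \emph{Ann. Probab.} 39 (2011), 779--856.

\bibitem{H} I.~F.~Herrera-Gonz\'alez, Controlling thermal conductivity in harmonic chains with correlated mass and bond disorder: analytical approach, arXiv:2601.09683.

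\bibitem{HIT} I.~F.~Herrera-Gonz\'alez, F.~M.~Izrailev and L.~Tessieri, \emph{Europhys. Lett.} 90 (2010), 14001, and 110 (2015), 64001.

\bibitem{HM} I.~F.~Herrera-Gonz\'alez and J.~A.~M\'endez-Berm\'udez, Controlling the size scaling of the thermal conductivity in harmonic chains with correlated mass disorder, \emph{Phys. Lett. A} (2023).

\bibitem{IK} F.~M.~Izrailev and A.~A.~Krokhin, Localization and the mobility edge in one-dimensional potentials with correlated disorder, \emph{Phys. Rev. Lett.} 82 (1999), 4062--4065.

\bibitem{JL} S.~Jitomirskaya and Y.~Last, Power-law subordinacy and singular spectra I. Half-line operators, \emph{Acta Math.} 183 (1999), 171--189.

\bibitem{KVV} E.~Kritchevski, B.~Valk\'o and B.~Vir\'ag, The scaling limit of the critical one-dimensional random Schr\"odinger operator, \emph{Comm. Math. Phys.} 314 (2012), 775--806.

\bibitem{L} M.~Ledoux, \emph{The Concentration of Measure Phenomenon}, American Mathematical Society, 2001.

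\bibitem{MI} H.~Matsuda and K.~Ishii, Localization of normal modes and energy transport in the disordered harmonic chain, \emph{Progr. Theoret. Phys. Suppl.} 45 (1970), 56--86.

\bibitem{MW} J.~A.~McGinnis and J.~D.~Wright, Approximation of (some) random FPUT lattices by KdV equations, arXiv:2308.06115.

\bibitem{RLL} Z.~Rieder, J.~L.~Lebowitz and E.~Lieb, Properties of a harmonic crystal in a stationary nonequilibrium state, \emph{J. Math. Phys.} 8 (1967), 1073--1078.

\bibitem{RG} R.~J.~Rubin and W.~L.~Greer, Abnormal lattice thermal conductivity of a one-dimensional, harmonic, isotopically disordered crystal, \emph{J. Math. Phys.} 12 (1971), 1686--1701.

\bibitem{S} J.~Schenker, Eigenvector localization for random band matrices with power law band width, \emph{Comm. Math. Phys.} 290 (2009), 1065--1097.

\bibitem{V} T.~Verheggen, Transmission coefficient and heat conduction of a harmonic chain with random masses: asymptotic estimates on products of random matrices, \emph{Comm. Math. Phys.} 68 (1979), 69--82.

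\end{thebibliography}
\end{document}
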